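\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Extinction probabilities on groups]{Extinction probabilities of branching random walks on groups: a Choquet--Deny classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider irreducible branching processes with countably many types on which a countable group $\Gamma$ acts quasi-transitively, and the vectors $\bm q(A)$ of probabilities of extinction in sets of types $A$. We determine the groups for which such a process can have more than two of these vectors. They are the nonamenable groups and the groups that have an ICC quotient with a non-zero homomorphism to $\R$. On each of them, every supercritical offspring law with finite mean can be paired with a step law of finite entropy that gives continuum many extinction probability vectors. For all other groups, every set of types obeys a zero--one law on the event of survival, with no condition on moments or range. For symmetric walks the dividing line is amenability, and the step laws with continuum many vectors are dense in the phase of pure global survival. This decides a conjecture of Bertacchi, Braunsteins, Hautphenne and Zucca on the role of amenability: it is false as stated, and the classification is its corrected form.
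\end{abstract}
\maketitle

\section{Introduction}

Multitype Galton--Watson branching processes (MGWBPs) model populations in which the reproduction law of an individual depends on its type. When the typeset $\X$ is infinite, a population may survive and yet abandon a given set of types. For $A\subseteq\X$, let $q_x(A)$ be the probability that only finitely many descendants of a type-$x$ individual have their type in $A$. Put $\bm q(A)=(q_x(A))_{x\in\X}$ and
\[
\Ext:=\{\bm q(A):A\subseteq\X\}.
\]
This set contains $\bm 1=\bm q(\emptyset)$ and the global extinction probability vector $\bm q=\bm q(\X)$. The equality $\Ext=\{\bm q,\bm 1\}$ is a zero--one law: given survival, every set of types is visited infinitely often with probability zero or one.

The law can fail. Bertacchi and Zucca \cite{BZ20} found uncountably many extinction probability vectors for branching random walks (BRWs) on regular trees; see also \cite{BH,Hut}. Bertacchi, Braunsteins, Hautphenne and Zucca \cite{BBHZ} developed a general theory of $\Ext$ and asked what happens for homogeneous processes. They conjectured that a quasi-transitive BRW has one, two or uncountably many extinction probability vectors, and that the last case requires nonamenability \cite[Section 7]{BBHZ}. We study the second conjecture and the problem behind it, which is to find the symmetries that force the zero--one law.

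The corresponding problem for a single random walk is classical. A countable group is called \emph{Choquet--Deny} if no irreducible random walk on it has a non-constant bounded harmonic function. Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV} proved that these are exactly the groups with no quotient having the infinite conjugacy class (ICC) property. We obtain the analogous classification for branching processes by answering three questions:
\begin{itemize}
\item[\emph{(i)}] When is $|\Ext|\le2$? (Section \ref{sec:two})
\item[\emph{(ii)}] When is $\Ext$ uncountable? (Section \ref{sec:many})
\item[\emph{(iii)}] Which groups allow the second behaviour, and for how many step laws? (Section \ref{sec:class})
\end{itemize}

\paragraph{Question \emph{(i)}} For irreducible quasi-transitive processes, the zero--one law is known under local survival \cite[Corollary 3]{BBHZ}. Tan and Zhang \cite{TZ} observed it for a class of translation-invariant processes on $\N$ without local survival. Theorem \ref{th:inv} shows that every extinction probability vector is invariant under the FC-hypercentre $N$ of the symmetry group $\Gamma$. It is a nonlinear counterpart of Jaworski's theorem \cite{Jaw} that groups with $N=\Gamma$ are Choquet--Deny. We deduce the zero--one law whenever $\Gamma/N$ is amenable and has no non-zero homomorphism to $\R$. This covers all virtually nilpotent groups, and also many groups that are not Choquet--Deny.

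\paragraph{Question \emph{(ii)}} The tree examples rely on the fact that a finite set separates the tree into branches. A general group has no such geometry. Theorem \ref{th:many} shows that none is needed: on an ICC group, an arbitrarily small perturbation of a suitably transient BRW has continuum many extinction probability vectors. We use the switching elements of \cite{FHTV}, as extended by Erschler and Kaimanovich \cite{EK}. Those papers follow one trajectory, on which the largest step is eventually unique. A BRW has exponentially many lines of descent, and all of them must be controlled at once. We do this by spreading each scale over many switching elements, chosen one at a time, and bounding the total weight of the paths that enter a growing set.

\paragraph{Question \emph{(iii)}} The two answers are complementary, which gives our main result, Theorem \ref{th:main}. \emph{A countable group admits a quasi-transitive process with more than two extinction probability vectors if and only if it is nonamenable or has an ICC quotient with a non-zero homomorphism to $\R$.} In that case there are BRWs on it with continuum many. In particular, a group is amenable if and only if all its symmetric BRWs obey the zero--one law. Among symmetric step laws, those with continuum many vectors are dense in the phase of pure global survival (Theorem \ref{th:dense}).

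As in \cite{FHTV}, the step laws that we construct on general groups have finite entropy and infinite support. We do not obtain a classification within finite range. The second conjecture of \cite{BBHZ} does fail in finite range, as a nearest-neighbour example shows (Example 1). We do not address the first conjecture.

Section \ref{sec:prel} fixes the notation, and Sections \ref{sec:two}--\ref{sec:class} contain the results. Examples and open questions follow in Sections \ref{sec:ex} and \ref{sec:open}. The proofs are collected in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{Definitions}

Let $\{\bm Z_n\}$ be an MGWBP with countable typeset $\X$, in which every individual has finitely many children. Here $Z_{n,x}$ counts the type-$x$ individuals in generation $n$, and $|\bm Z_n|=\sum_xZ_{n,x}$. We write $\PP_x,\EE_x$ when the initial type is $x$, and $m_{xy}=\EE_x[Z_{1,y}]\in[0,\infty]$. For $\bm s\in[0,1]^\X$ let $\bm s^{\bm Z_n}=\prod_xs_x^{Z_{n,x}}$, and let
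\[
S:=\{\bm s\in[0,1]^\X:\ s_x=\EE_x[\bm s^{\bm Z_1}]\text{ for all }x\}
\]
be the set of fixed points of the generating function. Then $\Ext\subseteq S$, and $\bm q$ is the smallest element of $S$. For $\bm s\in S$, the sequence $\bm s^{\bm Z_n}$ is a bounded martingale. The vector of probabilities of extinction in all finite sets is denoted by $\bm{\tilde q}$. There is \emph{pure global survival} when $\bm q\neq\bm{\tilde q}=\bm 1$.

\begin{definition}
Let $\Gamma$ be a countable group acting on $\X$ with finitely many orbits. A \emph{$\Gamma$-process} is an irreducible, non-singular MGWBP on $\X$ in which, for all $\gamma\in\Gamma$ and $x\in\X$, the offspring law of $\gamma x$ is the image under $\gamma$ of the offspring law of $x$.
\end{definition}

Non-singular means that some type fails, with positive probability, to have exactly one child. This excludes ordinary Markov chains. Recording only the orbit of each individual gives an irreducible non-singular process with finitely many types. Hence \cite[Chapter II]{Har}
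\begin{equation}\label{eq:dich}
|\bm Z_n|\to0\quad\text{or}\quad|\bm Z_n|\to\infty\qquad\text{almost surely.}
\end{equation}

A \emph{BRW on $\Gamma$} is a $\Gamma$-process with $\X=\Gamma$, the action being left multiplication. It is \emph{symmetric} if $m_{xy}=m_{yx}$ for all $x,y$. In the \emph{$(\xi,\mu)$-BRW}, the number of children is distributed as $\xi$, and the children of an individual at $x$ are placed at $xg$, with independent displacements $g$ of law $\mu$. Throughout, $\xi$ has mean $m\in(1,\infty)$.

Let $\|\mu\|$ be the norm of convolution by $\mu$ on $\ell^2(\Gamma)$. If $\mu$ is symmetric and its support generates $\Gamma$, then by \cite{GM}, \cite[Theorem 4.1]{Zuc} and \cite[Corollary 3]{BBHZ},
\begin{equation}\label{eq:phase}
m\|\mu\|\le1\ \Rightarrow\ \bm{\tilde q}=\bm 1,\qquad
m\|\mu\|>1\ \Rightarrow\ \bm{\tilde q}=\bm q\text{ and }S=\{\bm q,\bm 1\}.
\end{equation}

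\subsection{Properties of groups}

A non-trivial group is \emph{ICC} if every element other than the identity $e$ has infinitely many conjugates. Equivalently, the centraliser $C(f)$ of every $f\ne e$ has infinite index.

Define normal subgroups $N_\alpha$ of $\Gamma$ by transfinite induction. Let $N_0=\{e\}$, let $N_{\alpha+1}/N_\alpha$ consist of the elements of $\Gamma/N_\alpha$ with finitely many conjugates, and take unions at limit ordinals. The union $N$ of all the $N_\alpha$ is the \emph{FC-hypercentre} of $\Gamma$. By construction, $\Gamma/N$ is trivial or ICC. A group with finite conjugacy classes is locally virtually abelian, and amenability is preserved by extensions and increasing unions. Thus $N$ is amenable.

We use two facts due to Kesten \cite{Kes1,Kes2}. First, a countable group is nonamenable if and only if $\|\mu\|<1$ for some symmetric probability measure $\mu$, which may then be taken finitely supported. Second, the norm of a symmetric measure is unchanged by projection to a quotient by an amenable normal subgroup.

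We also use Neumann's lemma \cite{Neu}: no group is a finite union of cosets of subgroups of infinite index.

\section{When is $|\Ext|\le2$?}\label{sec:two}

We call $\bm s\in S$ \emph{pure} if $\lim_n\bm s^{\bm Z_n}\in\{0,1\}$ almost surely, for every initial type. Every $\bm q(A)$ is pure. Indeed, $\bm q(A)^{\bm Z_n}$ is the conditional probability of extinction in $A$ given the first $n$ generations, so L\'evy's zero--one law applies.

\begin{theorem}\label{th:inv}
Let $\bm s$ be a pure fixed point of a $\Gamma$-process, and let $N$ be the FC-hypercentre of $\Gamma$. Then $s_{zx}=s_x$ for all $z\in N$ and $x\in\X$.
\end{theorem}

The next result applies to all fixed points, pure or not.

\begin{theorem}\label{th:amen}
Let $\Gamma$ be amenable and let $\bm s$ be a fixed point of a $\Gamma$-process. Then $\bm s\in\{\bm q,\bm 1\}$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\bm s$ is invariant under a normal subgroup $K$ with $\Hom(\Gamma/K,\R)=0$;
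\item the process is a symmetric BRW on $\Gamma$.
\end{enumerate}
\end{theorem}

Case \emph{(ii)} is a known consequence of Kesten's theorem, at least for finite means (compare \cite{Sta,BZ14}). The averaging argument in the proof is related to the non-symmetric Kesten criterion of Dougall and Sharp \cite{DS}. Taking $K=N$ and using Theorem \ref{th:inv}, we obtain the zero--one law.

\begin{corollary}\label{cor:01}
If $\Gamma$ is amenable and $\Hom(\Gamma/N,\R)=0$, then $\Ext=\{\bm q,\bm 1\}$ for every $\Gamma$-process.
\end{corollary}

No assumption is made on the range or the moments of the offspring laws. The corollary applies, for instance, to every irreducible non-singular process that is periodic under $\Z^d$, whatever its drift.

\section{When is $\Ext$ uncountable?}\label{sec:many}

\begin{theorem}\label{th:many}
Let $\pi:\Gamma\to H$ be a surjective homomorphism onto an ICC group. Let $\mu_0$ be a probability measure whose support generates $\Gamma$ as a semigroup, and let $\bar\mu_0$ be its image in $H$. Assume that either
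\begin{enumerate}[(a)]
\item $m\|\bar\mu_0\|<1$, or
\item $m\sum_g\bar\mu_0(g)e^{-\chi(g)}<1$ for some $\chi\in\Hom(H,\R)$.
\end{enumerate}
Then for every small enough $\eps>0$ there is a probability measure $\nu$ on $\Gamma$ of finite entropy, symmetric in case (a), with the following property. The $(\xi,(1-\eps)\mu_0+\eps\nu)$-BRW has $\bm{\tilde q}=\bm 1$, and there are sets $A_1,A_2,\ldots\subseteq\Gamma$ such that the vectors
\[
\bm q\Big(\bigcup_{k\in J}A_k\Big),\qquad J\subseteq\N,
\]
are pairwise distinct. In particular, $|\Ext|=2^{\aleph_0}$.
\end{theorem}

The sets $A_k$ come from translates of a single set $C=\bigcup_nC_n\subseteq H$. An individual in $C_{n-1}$ can send many descendants to $C_n$ by one rare jump followed by a period of ordinary growth, so the process can survive in $C$. The jumps are chosen so that their landing point records their starting point. As a result, it is very unlikely that any line of descent reaches $C_n$ without first passing through an earlier part of $C$.

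\section{The classification}\label{sec:class}

\begin{theorem}\label{th:main}
For a countable group $\Gamma$, the following statements are equivalent:
\begin{enumerate}[(i)]
\item some $\Gamma$-process has more than two extinction probability vectors;
\item for every offspring law $\xi$ with mean in $(1,\infty)$, there is a fully supported step law $\mu$ of finite entropy such that the $(\xi,\mu)$-BRW has $|\Ext|=2^{\aleph_0}$;
\item $\Gamma$ is nonamenable, or it has an ICC quotient $H$ with $\Hom(H,\R)\ne0$.
\end{enumerate}
If $\Gamma$ is nonamenable, the step law in (ii) can be chosen symmetric.
\end{theorem}

Together with Theorem \ref{th:amen}\emph{(ii)}, this characterises amenability.

\begin{corollary}
A countable group is amenable if and only if every symmetric BRW on it has at most two extinction probability vectors.
\end{corollary}

For symmetric walks we can also say where the step laws with uncountable $\Ext$ lie.

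\begin{theorem}\label{th:dense}
Fix $\Gamma$ and $\xi$. Let $\mathcal P$ be the space of symmetric probability measures whose support generates $\Gamma$, with the total variation distance. The closure in $\mathcal P$ of the set of $\mu$ with $|\Ext|=2^{\aleph_0}$ is exactly the set of $\mu$ with pure global survival.
\end{theorem}

\section{Examples}\label{sec:ex}

By Theorem \ref{th:main}, the zero--one law always holds on virtually nilpotent groups, for which $N=\Gamma$. It also always holds on finitely generated amenable groups with finite abelianisation, such as Grigorchuk's first group $\mathcal G$. It can fail on every nonamenable group, including those without free subgroups. It can also fail on the amenable groups $\Z_2\wr\Z$ and $BS(1,n)$, $n\ge2$, which are ICC and map onto $\Z$.

In Examples 1 and 2, every individual has two children. The $\Z$-coordinate of each child changes by $+1$, $0$ or $-1$, with probabilities $0.9$, $0.05$ and $0.05$. Since
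\begin{equation}\label{eq:drift}
2\,(0.9/4+0.05+0.05\cdot4)=0.95,
\end{equation}
the expected sum of $4^{-k}$ over the $\Z$-coordinates $k$ of a generation is multiplied by $0.95$ at each step. Hence $\bm q=\bm 0$ and $\bm{\tilde q}=\bm 1$.

\medskip
\paragraph{\textbf{Example 1: An amenable counterexample with finite range.}}
Write the elements of $\Z_2\wr\Z$ as $(\eta,k)$, where $\eta:\Z\to\Z_2$ has finite support and $k\in\Z$. A child that keeps the coordinate $k$ switches the lamp $\eta(k)$; the other children leave $\eta$ unchanged. This is a transitive nearest-neighbour BRW on an amenable Cayley graph.

\begin{proposition}\label{pro:lamp}
In Example 1, $|\Ext|=2^{\aleph_0}$.
\end{proposition}

\paragraph{\textbf{Example 2: A central drift does not help.}}
Let $\Gamma=\mathbb F_2\times\Z$, and let the $\mathbb F_2$-coordinate independently take a simple random walk step. By Theorem \ref{th:inv}, each $\bm q(A)$ depends only on the $\mathbb F_2$-coordinate. It is therefore a fixed point of the projected BRW on $\mathbb F_2$, for which $m\|\mu\|=\sqrt3>1$. By \eqref{eq:phase}, $\Ext=\{\bm 0,\bm 1\}$. Thus nonamenability and pure global survival together do not make $\Ext$ uncountable.

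Similarly, $\mathcal G\times\Z$ carries BRWs with pure global survival, and it is not Choquet--Deny \cite{FHTV}. Yet all its BRWs obey the zero--one law, because its quotient by $N$ is an amenable torsion group.

\medskip
\paragraph{\textbf{Example 3: Relatively hyperbolic groups.}}
When the group has enough geometry, no perturbation is needed.

\begin{proposition}\label{pro:floyd}
Let $\Gamma$ be finitely generated and non-elementary relatively hyperbolic. If $\mu$ is finitely supported, its support generates $\Gamma$ as a semigroup, and $m\|\mu\|<1$, then the $(\xi,\mu)$-BRW has $|\Ext|=2^{\aleph_0}$.
\end{proposition}

\section{Open questions}\label{sec:open}

Can Theorem \ref{th:dense} be improved from a dense set of step laws to all of them? That is, does every symmetric BRW with pure global survival have uncountably many extinction probability vectors? Example 2 shows that symmetry cannot be dropped. We do not know whether every finitely generated nonamenable group carries even one such BRW of finite range with $|\Ext|>2$.

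More generally, which groups satisfy Theorem \ref{th:main}\emph{(i)} within finite range? Corollary \ref{cor:01} gives a necessary condition, and Examples 1 and 3 show that it is sufficient for some groups.

\section{Proofs}\label{sec:proofs}

We first record a Harnack inequality for $\Gamma$-processes. Given $x,y\in\X$, choose $k$ such that $c(x,y):=\PP_x(Z_{k,y}\ge1)>0$. For $\bm s\in S$ we have $1-s_{\gamma x}=\EE_{\gamma x}[1-\bm s^{\bm Z_k}]$. Hence
\begin{equation}\label{eq:harnack}
1-s_{\gamma x}\ge c(x,y)(1-s_{\gamma y})\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:inv}]
We start with a comparison principle, whose proof follows that of \cite[Theorem 2]{BBHZ}. Let $\bm s$ be pure and $\bm s'\in S$. We claim that for every constant $c<\infty$,
\begin{equation}\label{eq:comp}
\bm 1-\bm s'\le c\,(\bm 1-\bm s)\quad\Longrightarrow\quad\bm s'\ge\bm s.
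\end{equation}
On the event $\{\bm s^{\bm Z_n}\to1\}$ we have
\[
1-(\bm s')^{\bm Z_n}\le\sum_xZ_{n,x}(1-s'_x)\le c\sum_xZ_{n,x}(1-s_x)\le-c\log\bm s^{\bm Z_n}\to0.
\]
By purity, this event has $\PP_x$-probability $s_x$. Therefore $s'_x=\EE_x[\lim_n(\bm s')^{\bm Z_n}]\ge s_x$, as claimed.

We now show by induction that $\bm s$ is $N_\alpha$-invariant. The case $\alpha=0$ and the limit ordinals are immediate. Suppose that $\bm s$ is $N_\alpha$-invariant, and let $z\in N_{\alpha+1}$. There is a finite set $F$ such that $\gamma^{-1}z\gamma\in N_\alpha F$ for all $\gamma\in\Gamma$.

Write $x=\gamma o$, with $o$ in a fixed finite set of orbit representatives. As $N_\alpha$ is normal, $zx\in N_\alpha\gamma fo$ for some $f\in F$. By \eqref{eq:harnack},
\[
1-s_{zx}=1-s_{\gamma fo}\le c(o,fo)^{-1}(1-s_x),
\]
and only finitely many constants $c(o,fo)$ occur. The vector $(s_{zx})_{x\in\X}$ belongs to $S$, so \eqref{eq:comp} gives $s_{zx}\ge s_x$ for all $x$. The same holds for $z^{-1}$, whence equality.
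\end{proof}

\begin{proof}[Proof of Theorem \ref{th:amen}]
Suppose that $\bm s\ne\bm 1$, and put $u(x)=1-s_x$. By \eqref{eq:harnack}, $u>0$ everywhere. If $\inf u>0$, then \eqref{eq:dich} shows that $\bm s^{\bm Z_n}$ converges to the indicator of global extinction, so $\bm s=\bm q$. It remains to exclude $\inf u=0$.

In that case there are $o\in\X$ and $\gamma_n\in\Gamma$ with $u(\gamma_no)\to0$. By \eqref{eq:harnack}, along a subsequence,
\[
h(x):=\lim_n\frac{u(\gamma_nx)}{u(\gamma_no)}\in(0,\infty)
\]
exists for all $x$, and $h(\gamma x)\ge c(x,y)h(\gamma y)$ for all $\gamma,x,y$. Divide the identity
\[
u(\gamma_nx)=\EE_x\Big[1-\prod_y(1-u(\gamma_ny))^{Z_{1,y}}\Big]
\]
by $u(\gamma_no)$. Fatou's lemma gives $h(x)\ge\sum_ym_{xy}h(y)$.

Let $\mathsf m$ be a right-invariant mean on $\Gamma$. The function $\gamma\mapsto\log(h(\gamma x)/h(\gamma o))$ is bounded; call its mean $\varphi(x)$. Right invariance gives
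\[
\varphi(gx)=\varphi(x)+\chi(g),\qquad\text{where }\chi(g):=\varphi(go).
\]
In particular, $\chi\in\Hom(\Gamma,\R)$. For every $\gamma$ we have $\sum_ym_{xy}h(\gamma y)/h(\gamma x)\le1$. Apply $\mathsf m$ and Jensen's inequality to the finite partial sums. This yields
\begin{equation}\label{eq:jensen}
\sum_ym_{xy}e^{\varphi(y)}\le e^{\varphi(x)}.
\end{equation}

In case \emph{(i)}, the normality of $K$ gives $h(\gamma ko)=h(\gamma o)$ for $k\in K$. So $\chi$ vanishes on $K$, and hence $\chi=0$. Then $\psi:=e^\varphi$ is $\Gamma$-invariant. In case \emph{(ii)}, \eqref{eq:jensen} reads $\sum_gm_{eg}e^{\chi(g)}\le1$. By symmetry, $\sum_gm_{eg}\le\sum_gm_{eg}\cosh\chi(g)\le1$, and we put $\psi:=1$.

In both cases $\psi$ is positive, takes finitely many values, and makes $\sum_x\psi(x)Z_{n,x}$ a supermartingale. Thus $|\bm Z_n|$ is almost surely bounded, and \eqref{eq:dich} gives $\bm q=\bm 1$. This contradicts $\bm q\le\bm s\ne\bm 1$.
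\end{proof}

The proof of Theorem \ref{th:many} requires two lemmas. Part \emph{(a)} of the first is essentially the existence of super-switching elements \cite{FHTV,EK}; we include a proof. Part \emph{(b)} is a version that respects a drift.

\begin{lemma}\label{lem:switch}
Let $H$ be ICC and let $F\subseteq H$ be finite. Call $a\in H$ \emph{switching} if $a^{-1}fa\notin F$ for all $f\in F\setminus\{e\}$.
\begin{enumerate}[(a)]
\item Infinitely many switching elements $a$ satisfy $aFa\cap F=\emptyset$.
\item If $0\ne\chi\in\Hom(H,\R)$, then $\ker\chi$ is infinite. For every $\kappa\ge0$, some level set $\{\chi=\kappa'\}$ with $\kappa'\ge\kappa$ contains infinitely many switching elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subset of a group \emph{thin} if it lies in a finite union of cosets of subgroups of infinite index. Thin sets are stable under finite unions, translations and inversion. Finite subsets of an infinite group are thin. By Neumann's lemma, the whole group is not. The set $W$ of non-switching elements is a finite union of cosets $C(f)g$ with $f\ne e$, so it is thin.

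\emph{(a)} Consider the $n=|F|^2$ sets $Y=\{a:afa=f'\}$, with $f,f'\in F$. If $a$ and $ah$ lie in the same $Y$, then $fa=hfah$, that is, $(fa)^{-1}h(fa)=h^{-1}$. For fixed $h\ne e$, this confines $a$ to a thin set.

Fix distinct elements $h_0,\dots,h_n$ and a finite set $F_1$. For $a$ outside a thin set, no $ah_i$ lies in $W\cup F_1$, and no two of them lie in the same $Y$. Then some $ah_i$ lies in no $Y$. Since $F_1$ is arbitrary, there are infinitely many such elements.

\emph{(b)} Every conjugacy class lies in a coset of $K:=\ker\chi$, so $K$ is infinite. Write $W=W_1\cup W_2$, where $W_1$ collects the cosets $C(f)g$ for which $K\cap C(f)$ has finite index in $K$, and $W_2$ collects the others. For the cosets in $W_1$, the subgroup $C(f)$ has finite index in $C(f)K$. So $C(f)K$ has infinite index in $H$, and $W_1K$ is thin.

The set $\{\chi\ge\kappa\}$ is not thin, because its inverse and one of its translates cover $H$. Choose $a_0\notin W_1K$ with $\chi(a_0)\ge\kappa$. Then $Ka_0$ misses $W_1$. Moreover $(W_2\cap Ka_0)a_0^{-1}$ is a finite union of cosets of subgroups $K\cap C(f)$ of infinite index in $K$. It is thin in $K$, so its complement in $K$ is infinite.
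\end{proof}

We now fix $H$ and, in case \emph{(b)}, $\chi$ as in Theorem \ref{th:many}. Note that $\chi\ne0$ because $m>1$. For a measure $M$ on $H$ and $a\in H$, use the following notation:
\[
\begin{array}{llll}
\text{case (a):}&\|M\|_*=\|M\|,&\Delta_a=\tfrac12(\delta_a+\delta_{a^{-1}}),&H_0=H;\\[2pt]
\text{case (b):}&\|M\|_*=\sum_gM(g)e^{-\chi(g)},&\Delta_a=\delta_a,&H_0=\ker\chi.
\end{array}
\]
The norm $\|\cdot\|_*$ is submultiplicative under convolution. We have $\|\Delta_a\|_*\le1$, provided that $\chi(a)\ge0$ in case \emph{(b)}.

A path $(x_0,\dots,x_n)$, $n\ge0$, has $M$-weight $\prod_{i=1}^nM(x_{i-1}^{-1}x_i)$. Put $U_M=\sum_{n\ge0}M^{*n}$, so that $U_M(x^{-1}T)$ is the total weight of the paths from $x$ to a set $T$. Let $V_M(x,T)$ be the total weight of the paths from $x$ whose last vertex is in $T$ and whose other vertices are not. For a BRW with mean measure $M$, this is the expected number of individuals in $T$ with no ancestor in $T$. Hence
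\begin{equation}\label{eq:first}
\PP_x(\text{the process visits }T)\le V_M(x,T)\le U_M(x^{-1}T).
\end{equation}

Fix $r<1$ and put $R=1/(1-r)$. If $\|M\|_*\le r$, then $\|U_M\|_*\le R$. In case \emph{(a)} this gives $\|U_M\|_{\ell^2}\le R$, and in case \emph{(b)} it makes $U_M$ summable on each level set of $\chi$. In both cases,
\begin{equation}\label{eq:vanish}
U_M(z)\to0\quad\text{as $z$ leaves the finite subsets of any fixed coset of }H_0.
\end{equation}

The next lemma adds one jump $a$ to the measure and one piece $EaB$ to the set. Up to an arbitrarily small error, the cost is quadratic in the weight of the jump.

\begin{lemma}\label{lem:step}
Let $w,\eta>0$ and $\|M\|_*+w\le r$. Let $X\subseteq H_0$ be finite, and let $E\subseteq T$ and $B$ be finite non-empty subsets of $H$. Then there is $a\in H$, with $\chi(a)\ge0$ in case (b), such that $M':=M+w\Delta_a$ and $T':=T\cup EaB$ satisfy
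\[
V_{M'}(x,T')\le V_M(x,T)+\eta+w^2R^3D\qquad\text{for all }x\in X.
\]
Here $D=|T'|^{1/2}$ in case (a), and $D=e^{\kappa_B}$ with $\kappa_B=\max(0,\max_B\chi)$ in case (b).
\end{lemma}

\begin{proof}
In case \emph{(b)}, put $\kappa=\max(0,\max_T\chi)$ and consider only elements $a$ with $\chi(a)\ge\kappa$. Expand the weight of each step as $M+w\Delta_a$, and call the step \emph{old} or \emph{new} accordingly. We sort the paths counted by $V_{M'}(x,T')$ by their number of new steps.

\emph{At least two new steps.} Splitting at the first two new steps, the contribution is at most $w^2Q(x^{-1}T')$, where
\[
Q=U_M*\Delta_a*U_M*\Delta_a*U_{M'}.
\]
In case \emph{(a)} we have $\|Q\|_{\ell^2}\le R^3$, so $Q(x^{-1}T')\le R^3|T'|^{1/2}$. In case \emph{(b)} we have $\|Q\|_*\le R^3e^{-2\chi(a)}$, while $\chi\le2\chi(a)+\kappa_B$ on $x^{-1}T'$. So $Q(x^{-1}T')\le R^3e^{\kappa_B}$.

\emph{Exactly one new step.} Let this step go from $y$ to $ya^{\pm1}$; only the plus sign occurs in case \emph{(b)}. As $y$ is not the last vertex, $y\notin T$, and so $y\notin E$. Since $w<1$, the contribution is at most
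\begin{equation}\label{eq:once}
\sum_{\pm}\ \sum_{y\notin E,\ z\in H}U_M(x^{-1}y)\,U_M(z)\,\mathbf 1\{ya^{\pm1}z\in T'\}.
\end{equation}
We claim that there is a finite set $F_1$, \emph{independent of $a$}, such that the pairs $(y,z)\notin F_1\times F_1$ contribute at most $\eta/2$ for every $x\in X$.

In case \emph{(a)}, fix a sign and one of the at most $|T|+|E||B|$ endpoints in $T'$. Then $z$ is an injective function of $y$. By the Cauchy--Schwarz inequality, these pairs contribute at most
\[
R\,\big(\|U_M(x^{-1}\cdot)\mathbf 1_{F_1^c}\|_{\ell^2}+\|U_M\mathbf 1_{F_1^c}\|_{\ell^2}\big),
\]
which is small when $F_1$ is large. In case \emph{(b)}, the condition $yaz\in T'$ forces $\chi(y)+\chi(z)\le\kappa+\kappa_B$. The contribution is then at most $e^{\kappa+\kappa_B}$ times a tail of the convergent series
\[
\sum_{y,z}U_M(x^{-1}y)e^{-\chi(y)}U_M(z)e^{-\chi(z)}.
\]
This proves the claim.

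Let $F$ be a finite symmetric set containing $E^{-1}F_1$ and $BF_1^{-1}$. Let $\mathcal A$ be the infinite set of elements provided by Lemma \ref{lem:switch} for $F$. It lies in a single coset of $H_0$. Take $a\in\mathcal A$, $y\in F_1\setminus E$, $z\in F_1$, $c\in E$ and $b\in B$.
\begin{itemize}
\item The equation $yaz=cab$ means $a^{-1}(c^{-1}y)a=bz^{-1}$. This is impossible, since $c^{-1}y\in F\setminus\{e\}$ and $bz^{-1}\in F$.
\item In case \emph{(a)}, the equation $ya^{-1}z=cab$ means $a(y^{-1}c)a=zb^{-1}$. This is impossible, since $aFa\cap F=\emptyset$.
\item The condition $ya^{\pm1}z\in T$ holds for only finitely many $a$.
\end{itemize}
Hence \eqref{eq:once} is at most $\eta/2$ for all but finitely many $a\in\mathcal A$.

\emph{No new step.} Such a path either ends in $T$, and is counted by $V_M(x,T)$, or ends in $EaB$. The latter paths weigh at most $U_M(x^{-1}EaB)$. By \eqref{eq:vanish}, this is at most $\eta/2$ for all but finitely many $a\in\mathcal A$.
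\end{proof}

\begin{proof}[Proof of Theorem \ref{th:many}]
Let $\eps$ be so small that $m(1-\eps)>1$ and
\[
r:=m\|\bar\mu_0\|_*+m\eps<1.
\]
We construct a measure $\bar\nu$ on $H$ and lift it to $\Gamma$ at the end. Each displacement is regarded as drawn from $\bar\mu_0$ with probability $1-\eps$ and from $\bar\nu$ otherwise.

\emph{Step 1: parameters.} Choose a finite set $F_0\subseteq H$ and an integer $\ell$ such that
\[
m_1:=(1-\eps)\,\bar\mu_0(F_0)\,\EE[\min(\xi,\ell)]>1.
\]
Among the first $\ell$ children of each individual, keep those whose displacement is drawn from $\bar\mu_0$ and lies in $F_0$. This gives a Galton--Watson process $\{Y_t\}$ with bounded offspring and mean $m_1$. The martingale $Y_t/m_1^t$ is bounded in $L^2$. By the Paley--Zygmund inequality, there is $\alpha\in(0,1)$ such that
\[
\PP(Y_t\ge\alpha m_1^t)\ge\alpha\qquad\text{for all }t.
\]
For $n\ge1$ put
\[
p_n=2\cdot3^{-n},\qquad\theta_n=\tfrac12\,\alpha\,\eps\,p_n\,\PP(\xi\ge1),\qquad\beta=\theta_1/2.
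\]
Let $t_n$ be the least positive integer with $\theta_{n+1}\alpha m_1^{t_n}\ge n+1$. Let $B_n=F_0^{t_n}$ be the set of products of $t_n$ elements of $F_0$. Then $t_n=O(n)$. None of these quantities depends on $\bar\nu$.

\emph{Step 2: the construction.} Start from $M=m(1-\eps)\bar\mu_0$ and $T=C_0=\{e\}$. We enlarge $M$ and $T$ in stages $n=1,2,\ldots$, and choose points $g_1,g_2,\ldots\in H_0$. At any moment let
\[
\mathcal V:=\sum_{k\ne l}V_M(g_l^{-1}g_k,T),
\]
the sum being over the points chosen so far. Initially $\mathcal V=0$.

At stage $n$, first choose $g_n\in H_0$ so that the new terms of $\mathcal V$ add up to at most $\beta2^{-n-2}$. This is possible by \eqref{eq:first} and \eqref{eq:vanish}, as $H_0$ is infinite.

Let $T_{n-1}$ be the current set $T$; it contains $C_{n-1}$. Let $K_n$ be the least positive integer $K$ such that
\begin{equation}\label{eq:K}
\frac{n^2R^3D_n(K)}{K}\le\beta2^{-n-3},
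\end{equation}
where $D_n(K)=((K+1)|T_{n-1}||B_n|)^{1/2}$ in case \emph{(a)} and $D_n(K)=e^{\kappa_{B_n}}$ in case \emph{(b)}. Apply Lemma \ref{lem:step} $K_n$ times in succession, updating $M$ and $T$ each time, with
\[
E=C_{n-1},\quad B=B_n,\quad w=\frac{m\eps p_n}{K_n},\quad\eta=\frac{\beta2^{-n-3}}{n^2K_n},
\]
and $X=\{g_l^{-1}g_k:k\ne l,\ k,l\le n\}$. The hypothesis $\|M\|_*+w\le r$ holds throughout, because all the weights $w$ ever used add up to $m\eps$. Let $\Sigma_n$ be the list of the $K_n$ elements obtained, and put $C_n=C_{n-1}\Sigma_nB_n$. At the end of the stage, $T=T_n=C_0\cup\dots\cup C_n$.

In each application $w\le1/K_n$ and $D\le D_n(K_n)$, and $\mathcal V$ has fewer than $n^2$ terms. By \eqref{eq:K}, the $K_n$ applications increase $\mathcal V$ by at most $\beta2^{-n-2}$ in total. Thus stage $n$ adds at most $\beta2^{-n-1}$, and $\mathcal V\le\beta/2$ at all times. Define
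\[
\bar\nu=\sum_{n\ge1}\frac{p_n}{K_n}\sum_{a\in\Sigma_n}\Delta_a,\qquad
\bar\mu=(1-\eps)\bar\mu_0+\eps\bar\nu,\qquad C=\bigcup_{n\ge0}C_n.
\]
In Steps 3 and 4, $\PP_x$ refers to the $(\xi,\bar\mu)$-BRW on $H$.

\emph{Step 3: the translates of $C$ are avoided.} The measures $M$ increase to $m\bar\mu$. A path that first meets $C$ at its last vertex also first meets $T_n$ there, for all large $n$. By Fatou's lemma and \eqref{eq:first},
\begin{equation}\label{eq:avoid}
\sum_{k\ne l}\PP_{g_k}(\text{the process visits }g_lC)\le\sum_{k\ne l}V_{m\bar\mu}(g_l^{-1}g_k,C)\le\beta/2.
\end{equation}

\emph{Step 4: survival in $C$.} Say that an individual in $C_{n-1}$ \emph{succeeds} if its first child is displaced by an element of $\Sigma_n$ and has at least $\alpha m_1^{t_n}$ descendants in $C_n$, $t_n$ generations later. By Step 1, this has probability at least $\theta_n$, and different individuals of one generation succeed independently.

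Given a success at stage $n$, the probability that none of the resulting individuals in $C_n$ succeeds is at most
\[
(1-\theta_{n+1})^{\alpha m_1^{t_n}}\le e^{-(n+1)}.
\]
Consequently
\begin{equation}\label{eq:survive}
\PP_e(\text{survival in }C)\ge\theta_1\Big(1-\sum_{n\ge1}e^{-(n+1)}\Big)\ge\beta.
\end{equation}

\emph{Step 5: conclusion.} Choose a preimage $\tilde a\in\Gamma$ of each $a$, and define $\nu$ by the same formula as $\bar\nu$, with $\Delta_{\tilde a}$ in place of $\Delta_a$. It is symmetric in case \emph{(a)}. The $(\xi,(1-\eps)\mu_0+\eps\nu)$-BRW projects to the $(\xi,\bar\mu)$-BRW. Since $\|m\bar\mu\|_*\le r$, the expected number of visits to each site is finite, and so $\bm{\tilde q}=\bm 1$.

Put $A_k=\pi^{-1}(g_kC)$ and $A_J=\bigcup_{k\in J}A_k$, and let $x\in\pi^{-1}(g_k)$. By \eqref{eq:survive} and \eqref{eq:avoid},
\[
q_x(A_J)\le1-\beta\ \text{ if }k\in J,\qquad q_x(A_J)\ge1-\beta/2\ \text{ if }k\notin J.
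\]
Hence $\bm q(A_J)$ determines $J$.

It remains to bound the entropy of $\nu$, which is at most $\sum_np_n\log(2K_n/p_n)$. In case \emph{(b)}, \eqref{eq:K} gives $\log K_n=O(n)$. In case \emph{(a)} it gives $\log K_n\le\log|T_{n-1}|+O(n)$. Since $|T_n|\le(K_n+1)|T_{n-1}||B_n|$, we get $\log|T_n|\le2\log|T_{n-1}|+O(n)$, and so $\log K_n=O(2^n)$. In both cases the series converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The implication \emph{(ii)}$\Rightarrow$\emph{(i)} is clear. If \emph{(iii)} fails, then $\Gamma$ is amenable, and $\Hom(\Gamma/N,\R)=0$ because $\Gamma/N$ is trivial or ICC. By Corollary \ref{cor:01}, \emph{(i)} fails.

For \emph{(iii)}$\Rightarrow$\emph{(ii)}, suppose first that $\Gamma$ is nonamenable. As $N$ is amenable, $H=\Gamma/N$ is nonamenable, and hence ICC. Kesten's theorem gives a finitely supported symmetric probability measure on $H$ of norm less than one. Lift it to a finitely supported symmetric measure on $\Gamma$ and take a high convolution power. Then mix in a small amount of a fully supported symmetric law of finite entropy. The result is a measure $\mu_0$ satisfying Theorem \ref{th:many}\emph{(a)}.

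Suppose next that $\pi:\Gamma\to H$ is an ICC quotient and $0\ne\chi\in\Hom(H,\R)$. Choose $g\in\Gamma$ with $me^{-\chi(\pi g)}<1$. Choose a fully supported law $\mu'$ of finite entropy with $\sum_x\mu'(x)e^{-\chi(\pi x)}<\infty$. For small $\eta>0$, the measure $\mu_0=(1-\eta)\delta_g+\eta\mu'$ satisfies Theorem \ref{th:many}\emph{(b)}.

In both cases $(1-\eps)\mu_0+\eps\nu$ has full support and finite entropy. In the first case it is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dense}]
By \eqref{eq:phase}, pure global survival is equivalent to $m\|\mu\|\le1$. This is a closed condition on $\mu$, and $|\Ext|=2$ when it fails.

Conversely, let $\mu\in\mathcal P$ with $m\|\mu\|\le1$. Then $\Gamma$ is nonamenable, so $H=\Gamma/N$ is ICC. As $N$ is amenable, the image of $\mu$ in $H$ has norm $\|\mu\|$. The previous proof provides a symmetric $\mu'$ whose image has norm less than $1/m$. For every $\eta\in(0,1)$, the measure $(1-\eta)\mu+\eta\mu'$ therefore satisfies Theorem \ref{th:many}\emph{(a)}. Taking $\eta$ and then $\eps$ small gives elements of $\mathcal P$ arbitrarily close to $\mu$ with $|\Ext|=2^{\aleph_0}$.
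\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:lamp}]
For $i\in\N$, let $A_i$ be the set of $(\eta,k)$ such that $k>i$ and the leftmost lit lamp is at $i$. These sets are disjoint. Start from $x_i=(\mathbf 1_{\{i\}},i+1)$. By \eqref{eq:drift}, the function $4^{-k}$ is superharmonic for the mean matrix. So the expected number of individuals that are the first in their line to have $k=i$ is at most $1/4$. With probability at least $3/4$, the whole population therefore stays in $A_i$. Hence $q_{x_i}(\bigcup_{j\in J}A_j)$ is at most $1/4$ if $i\in J$, and at least $3/4$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:floyd}]
Use the Cayley graph generated by the support of $\mu$, with word length $|\cdot|$ and spheres $S_n$. Give the edge $\{x,y\}$ the length $\lambda^{\min(|x|,|y|)}$, and call the resulting distance the Floyd distance. By a theorem of Gerasimov \cite{Ger}, there is $\lambda\in(0,1)$ for which the boundary of the metric completion maps onto the Bowditch boundary. It is therefore infinite.

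Put $r=m\|\mu\|$ and $R=1/(1-r)$. Choose an integer $L$ with $|S_n|r^{Ln}\le2^{-n}$ for all $n\ge1$. Consider the pairs consisting of an individual in $S_n$ and a descendant in $S_n$ at least $Ln$ generations later. From any starting point, their expected number is at most $R^2|S_n|r^{Ln}\le R^22^{-n}$. Also, by \eqref{eq:vanish}, the probability of visiting a fixed ball from $x$ tends to zero as $|x|\to\infty$.

Given $\delta>0$, take $n_0$ large and then $|x|$ large. With $\PP_x$-probability at least $1-\delta$, every line of descent avoids the ball of radius $n_0$ and visits each $S_n$ at most $Ln$ times. Its Floyd length is then at most $\sum_{n>n_0}Ln\lambda^{n-1}<\delta$.

Choose disjoint open balls around infinitely many boundary points, and let $A_k$ be the set of group elements in the $k$th ball. Let $q<1$ be the global extinction probability. By the above, from some $x_k\in A_k$ the whole population stays in $A_k$ with probability greater than $(1+q)/2$. Then $q_{x_k}(\bigcup_{j\in J}A_j)$ is less than $(1+q)/2$ if $k\in J$, and greater than $(1+q)/2$ otherwise.
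\end{proof}

\end{document}
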